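\documentclass[a4paper,reqno]{amsart}

\usepackage{amssymb,upref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Spin}{\mathrm{Spin}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ind}{ind}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\begin{document}

\title[Springer's theorem for flag varieties]{Springer's theorem for flag varieties over higher local fields and their function fields}
\author{Claude}
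\date{Autonomous unpublished manuscript}


\begin{abstract}
The twisted flag varieties of inner type that can have a zero-cycle of degree one and no rational point are determined over iterated Laurent series fields, and over function fields of curves over $p$-adic and higher local fields, away from small residue characteristics. They are three varieties of type $E_8$. The main step extends Springer's odd degree theorem, over these fields, to every reductive group whose splitting index is a prime power.
\end{abstract}

\maketitle


\section{Introduction}

Springer proved in \cite{Springer} that an anisotropic quadratic form remains anisotropic over any extension of odd degree. In other words, a quadric with a zero-cycle of degree one has a rational point. The same statement can be considered for any twisted flag variety of a semisimple group. It holds over global fields, by Harder's Hasse principle \cite{Harder68}. Parimala \cite{Parimala} showed that it fails over $\QQ_p((t))$ for certain groups of outer type $A$.

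The problem of deciding which flag varieties satisfy Springer's theorem contains two well-known open questions. Bayer-Fluckiger and Lenstra \cite{BL} asked about the isotropy of hermitian forms in odd degree extensions. The question of Serre \cite[\S 2.4]{Serre} on torsors with a zero-cycle of degree one is, for the split group of type $E_8$, the case of the variety of Borel subgroups.

We solve this problem for all the groups of inner type over the following fields:
\begin{itemize}
\item[(A)] $k((t_1))\cdots((t_n))$, where $n\geq 0$ and $k$ is a number field, a $p$-adic field, a real closed field, or an algebraically closed field of characteristic $0$;
\item[(B)] the function fields in one variable over $k((t_1))\cdots((t_n))$, where $n\geq 0$ and $k$ is a $p$-adic field or an algebraically closed field of characteristic $0$.
\end{itemize}
For a field in (B) with $k$ $p$-adic, and only in this case, \emph{we assume that $p$ does not divide the order of the Weyl group}. Both classes contain fields of arbitrarily large cohomological dimension.

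\smallskip

The closest earlier results deal with one family of groups at a time. Hermitian forms over quaternion algebras with an involution of the first kind were treated in \cite{PSS}. Larmour \cite{Larmour} reduced the isotropy of hermitian forms over henselian fields to that of their residue forms, and Wu \cite{Wu} obtained an odd degree theorem for hermitian forms over function fields of $p$-adic curves. Over these last fields, Serre's question for split $E_8$ follows from the results on the Rost invariant in \cite{CPS}. Isotropy criteria over arbitrary fields for some groups of types $E_6$ and $E_7$ appear in \cite{GPS}.

Our main argument uses neither hermitian forms nor cohomological invariants. It compares a group with the fixed subgroup of an automorphism of finite order, one prime at a time.

\smallskip

Simple roots are numbered as in Bourbaki. The symbol $X_\Theta$ stands for the variety of parabolic subgroups whose Levi factor is obtained by deleting the nodes in $\Theta$. The classification reads as follows.

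\begin{theorem}\label{th:main}
Let $F$ be a field in \textup{(A)} or \textup{(B)}, and let $G$ be an absolutely simple group of inner type over $F$.
\begin{enumerate}
\item If $X_\Theta$ has a zero-cycle of degree one, then it has a rational point, unless $G$ is of type $E_8$ and $\Theta$ is one of $\{7\}$, $\{8\}$, $\{7,8\}$.
\item The three exceptions occur, for instance over $\CC((t_1))((t_2))((t_3))$ and over $\QQ_p(t)$.
\end{enumerate}
\end{theorem}

Most of the work goes into item (i). Its main ingredient applies to outer forms too. The \emph{splitting index} $n(G)$ of a reductive group $G$ is the greatest common divisor of the degrees of the finite extensions that split $G$. Given a prime $\ell$, we say that $G$ is \emph{$\ell$-primary} if $n(G)$ is a power of $\ell$ (possibly $1$).

\begin{theorem}\label{th:primary}
Let $F$ be a field in \textup{(A)} or \textup{(B)}, and let $G$ be an $\ell$-primary connected reductive group over $F$. Then every flag variety of $G$ with a zero-cycle of degree one has a rational point. If $G$ is anisotropic, it remains so over every extension of degree prime to $\ell$.
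\end{theorem}

In particular, over these fields the question of Bayer-Fluckiger and Lenstra has a positive answer for all division algebras of $2$-power degree, and so does the question of Serre for split $E_8$ (Corollary \ref{co:questions}). We do not settle these two questions over arbitrary fields, and we do not classify the exceptions of outer type.

\medskip

Let us fix some terminology.

The \emph{index} $\ind X$ of a variety $X$ is the greatest common divisor of the degrees of its closed points. Thus $\ind X=1$ means that $X$ has a zero-cycle of degree one. An arbitrary extension of the ground field replaces both $\ind X$ and $n(G)$ by divisors.

The absolute Galois group acts on the based root datum of a reductive group $G$ (the \emph{$*$-action}), and $X_\Theta$ is defined for any stable set of nodes $\Theta$. The image of this action has order dividing $n(G)$, and $\ind X_\Theta$ divides $n(G)$ too. The group $G$ is \emph{anisotropic} if it contains no nontrivial split torus, central or not.

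A field is \emph{$q$-special}, for a prime $q$, if the degrees of its finite extensions are powers of $q$. Any field $F$ has a \emph{$q$-special closure}: a $q$-special field which is a directed union of finite extensions of $F$ of degree prime to $q$. We say that $G$ is \emph{split at $q$} if it splits over this closure or, equivalently, if $q\nmid n(G)$.

\smallskip

Section \ref{se:flags} reduces Theorem \ref{th:main}(i) to Theorem \ref{th:primary} and to one variety of type $E_7$. Section \ref{se:finite_order} studies automorphisms of order prime to $q$ over $q$-special fields. Sections \ref{se:complete} and \ref{se:E7} show that both statements pass from a residue field to a complete discretely valued field. The proofs are assembled in Section \ref{se:fields}, by means of a local-global principle of Gille and Parimala \cite{GP}. The last section constructs the exceptions from an automorphism of order $6$, and shows that over the function field of a $p$-adic curve this automorphism is the only obstruction.

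\smallskip

Until the end of Section \ref{se:fields}, $p$ denotes either $0$ or a fixed prime. \emph{All fields have characteristic $0$ or $p$, and all reductive groups are connected, with Weyl group of order not divisible by $p$.} For the theorems above one takes $p=0$, except in class (B) with $k$ $p$-adic.

\bigskip


\section{Flag varieties. Primary groups}\label{se:flags}

This section contains the reductions that hold over any field. The reader may consult \cite{Tits66} for the Tits index and the anisotropic kernel.

Let $\Theta_0$ be the set of distinguished nodes of $G$, and let $H$ be its semisimple anisotropic kernel. For any extension $L$ of the ground field we have
\begin{equation}\label{eq:kernel}
X_\Theta(L)\neq\emptyset\quad\Longleftrightarrow\quad Y_{\Theta\setminus\Theta_0}(L)\neq\emptyset,
\end{equation}
where $Y_{\Theta\setminus\Theta_0}$ is the corresponding flag variety of $H$. Any field that splits $G$ splits $H$.

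\begin{lemma}\label{le:S}
For a field $F$ the following conditions are equivalent. In both of them $\ell$ is any prime, $E$ is any finite extension of $F$, and $G$ is any $\ell$-primary reductive group over $E$.
\begin{enumerate}
\item Every flag variety of $G$ of index one has an $E$-point.
\item If $G$ is anisotropic and $[L:E]$ is prime to $\ell$, then $G_L$ is anisotropic.
\end{enumerate}
Moreover, it is enough to check either condition for absolutely simple adjoint groups.
\end{lemma}
\begin{proof}
The $*$-action factors through an $\ell$-group, so its image does not change over an extension $L$ of degree prime to $\ell$.

Assume (i) for absolutely simple adjoint groups, and let $G$ be such a group with $G_L$ isotropic. The set $\Theta\ne\emptyset$ of distinguished nodes of $G_L$ is then stable over $E$. The index of $X_\Theta$ divides both $n(G)$ and $[L:E]$, so it is $1$ and $G$ is isotropic. This gives (ii) for these groups.

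Assume now (ii) for these groups, and let $G$ be any anisotropic $\ell$-primary reductive group. Its central torus stays anisotropic over $L$, by our first remark. The simple factors of its adjoint group are Weil restrictions $R_{E'/E}(G')$, where $G'$ is absolutely simple, anisotropic and $\ell$-primary, and $[E':E]$ is a power of $\ell$. The field $E'\otimes_EL$ has degree prime to $\ell$ over $E'$, so these factors stay anisotropic too. Hence (ii) holds in general.

Finally, assume (ii) and let $\ind X_\Theta=1$. Then $X_\Theta$ has a point over some $L$ of degree prime to $\ell$. The anisotropic kernel of $G$ is $\ell$-primary, so it is anisotropic over $L$. Now \eqref{eq:kernel} gives $\Theta\subseteq\Theta_0$.
\end{proof}

We say that $F$ has \emph{property \textup{(S)}} if it satisfies these conditions. We say that $F$ has \emph{property \textup{(E)}} if, for every group of type $E_7$ over a finite extension of $F$, the variety $X_{\{7\}}$ has a rational point whenever its index is $1$.

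\begin{proposition}\label{pr:types}
Let $F$ have property \textup{(S)}, let $G$ be absolutely simple of inner type over $F$, and assume that $\ind X_\Theta=1$ and $X_\Theta(F)=\emptyset$. Then either $G$ is of type $E_7$ and $\Theta=\{7\}$, or $G$ is of type $E_8$ and $\emptyset\ne\Theta\subseteq\{7,8\}$.
\end{proposition}
\begin{proof}
Clearly $\Theta\neq\emptyset$. For a central simple algebra $D$, the variety of flags of right ideals of reduced dimensions $d_1,\ldots,d_s$ has a point if and only if the Schur index of $D$ divides every $d_i$. The $q$-part of the Schur index is preserved by extensions of degree prime to $q$. Hence $G$ is not of type $A$.

The groups of inner types $B$, $C$, $D$ and $G_2$ are $2$-primary. The remaining groups are split at every $q\geq 5$, apart from $E_8$ at $q=5$. By the classification of the Tits $q$-indexes in \cite{DG}, the distinguished nodes of a \emph{nonsplit} group of inner type over a $q$-special field form one of the following sets:
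\[
\begin{array}{c|c|c}
\text{type}&q&\text{distinguished nodes}\\ \hline
F_4&3&\emptyset\\
E_6&2&\{1,6\}\\
E_6&3&\emptyset,\ \{2,4\}\\
E_7&3&\{7\}\\
E_8&3&\emptyset,\ \{7,8\}\\
E_8&5&\emptyset
\end{array}
\]
Since $\ind X_\Theta=1$, the nodes in $\Theta$ are distinguished over every $q$-special closure. So a group of type $E_6$ is split either at $2$ or at $3$. A group of type $F_4$, $E_7$ or $E_8$ is split at $3$ and at $5$, outside the cases in the statement. Thus $G$ is primary outside these cases, and (S) applies.
\end{proof}

\begin{corollary}\label{co:isotropic}
Let $F$ have property \textup{(S)}, and let $G$ be an isotropic group of type $E_7$ over $F$. Then every flag variety of $G$ of index one has a rational point. The same holds for isotropic groups of type $E_8$ if $F$ also has property \textup{(E)}.
\end{corollary}
\begin{proof}
Use \eqref{eq:kernel} and apply Proposition \ref{pr:types} to the simple factors of the anisotropic kernel. These are absolutely simple, of inner type and of smaller rank.
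\end{proof}

\bigskip


\section{Finite order automorphisms}\label{se:finite_order}

Let $d$ be an integer that is invertible in the ground field. If $\mu_d$ acts on a reductive group $H$, the connected fixed subgroup $(H^{\mu_d})^\circ$ is reductive. It may be anisotropic even when $H$ is split. We show here that this cannot happen at a prime that does not divide $d$.

\begin{lemma}\label{le:central}
Let $M$ be an anisotropic reductive group over a $q$-special field $k$, and let $d$ be prime to $q$. Then any homomorphism from $\mu_d$ to the center of $M$, defined over $k$, is trivial.
\end{lemma}
\begin{proof}
The center lies in a maximal $k$-torus $T$. The Galois group acts on $X^*(T)$ through a finite $q$-group $\Sigma$, without nonzero fixed elements. Our homomorphism corresponds to a $\Sigma$-invariant map $f\colon X^*(T)\to\ZZ/d\ZZ$. For any $\lambda\in X^*(T)$,
\[
\lvert\Sigma\rvert\, f(\lambda)=f\Bigl(\sum_{\sigma\in\Sigma}\sigma\lambda\Bigr)=0,
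\]
and hence $f=0$.
\end{proof}

\begin{proposition}\label{pr:split}
Let $H$ be a split reductive group over a $q$-special field $k$. Let $\mu_d$ act on $H$, where $d$ is prime to $q$ and invertible in $k$. Then $M=(H^{\mu_d})^\circ$ is split.
\end{proposition}
\begin{proof}
If $r$ is a prime divisor of $d$, then $\mu_d/\mu_{d/r}\simeq\mu_r$ acts on $(H^{\mu_{d/r}})^\circ$ with connected fixed subgroup $M$. By induction we may assume that $d$ is prime.

Let $S$ be a maximal split torus of $M$. Its centralizer $C_H(S)$ is a split reductive group, stable under $\mu_d$. If $C_H(S)$ is a torus, then its subtorus $C_M(S)$ is split and we are done.

Otherwise, the adjoint group of $C_H(S)$ is nontrivial and split. Its connected fixed subgroup is a quotient of $C_M(S)/S$, so it is anisotropic. If $\mu_d$ permuted $d$ of its simple factors cyclically, the fixed subgroup in their product would project isomorphically onto one of them, and would be split. So each simple factor is stable. Therefore, it is enough to obtain a contradiction when $H$ is split, simple and adjoint, and $M$ is anisotropic. There are three cases.

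\smallskip

\emph{The action is inner.} It is then given by a homomorphism $\mu_d\to H$. Over an algebraic closure the image lies in a maximal torus of $H$, so it is a central subgroup of $M$. By Lemma \ref{le:central} the action is trivial. Then $M=H$ is isotropic.

\smallskip

\emph{The action is outer and $d=2$.} Here $q$ is odd. Let $\theta$ be the corresponding involution and let $B$ be a Borel $k$-subgroup of $H$. The maximal $k$-tori of $B\cap\theta(B)$ are split maximal tori of $H$. They are permuted simply transitively by $U(k)$, where $U$ is the unipotent radical of $B\cap\theta(B)$. The group $U(k)$ has a $\theta$-stable filtration whose quotients are vector spaces over $k$, and $2$ is invertible in $k$. Hence one of these tori, say $T$, is $\theta$-stable.

As $M$ is anisotropic, $\theta$ acts on $T$ by inversion. For any root $\alpha$, it then induces a nontrivial involution of the subgroup of type $A_1$ attached to $\pm\alpha$. The connected fixed subgroup of this involution is a one-dimensional torus. This torus is split, because $k$ has no quadratic extensions, and this is a contradiction.

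\smallskip

\emph{The action is outer and $d=3$.} Here $H$ is of type $D_4$, and the characteristic is not $2$ or $3$. There are two geometric conjugacy classes of such actions (see \cite{CEKT}).

In the first class $M$ is of type $A_2$. The component of degree $\bar 1$ of the Lie algebra of $H$ is an absolutely irreducible $M$-module with highest weight $3\varpi_1$ or $3\varpi_2$. This module is defined over $k$, so its highest weight is fixed by the $*$-action. Thus $M$ is of inner type, and it is split because $q\neq 3$.

In the second class $M$ is the automorphism group of an octonion algebra. It lifts to the split group $\Spin_8$, whose vector module decomposes under $M$ into irreducible summands of dimensions $1$ and $7$. The quadratic form on the vector module is hyperbolic, so it is isotropic on the second summand. On this summand it is a scalar multiple of the norm on the trace zero octonions. Hence the octonion algebra and $M$ are split.
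\end{proof}

\bigskip


\section{Complete fields. The residual group}\label{se:complete}

In this section and the next one, $K$ is a complete discretely valued field with residue field $k$, and $G$ is an absolutely simple adjoint group over $K$ with Weyl group $W$. The first three lemmas are a form of tame descent in Bruhat--Tits theory, closely related to the theory of loop torsors \cite{GPi}. We prove them in the form needed here.

A \emph{model} of $G$ consists of:
\begin{itemize}
\item a finite Galois extension $K'/K$ whose group $\Gamma$ has order invertible in $k$;
\item a split adjoint group scheme $\cG$ over the valuation ring $\cO'$ of $K'$, with generic fiber $G_{K'}$, to which the semilinear action of $\Gamma$ extends.
\end{itemize}

Let $k'$ be the residue field of $K'$, let $\pi'$ be a uniformizer, and let $I\leq\Gamma$ be the inertia group, of order $m$. The map
\[
\chi\colon I\longrightarrow\mu_m(k'),\qquad \iota\mapsto \iota(\pi')/\pi' \pmod{\pi'},
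\]
is a $\Gamma$-equivariant isomorphism. The group $\Gamma$ acts semilinearly on the special fiber $\bar G$ of $\cG$, and $I$ acts by $k'$-automorphisms. By means of $\Gamma/I=\Gal(k'/k)$, the group $(\bar G^I)^\circ$ descends to a reductive $k$-group $M$. We call $M$ the \emph{residual group} of the model.

The centralizer in $\bar G$ of a maximal torus of $M$ is a maximal torus. So the Weyl group of $M$ embeds in $W$, and $M$ satisfies our standing assumption. The action of $\Gamma$ on the Dynkin diagram of $\bar G$ is the $*$-action of $G$.

\begin{lemma}\label{le:model}
The group $G$ has a model.
\end{lemma}
\begin{proof}
We use the well-known device of making a point of the building hyperspecial by ramification (see \cite[Lemma 2.4]{Larsen}).

Call a positive integer \emph{small} if all its prime factors divide $\lvert W\rvert$. Small integers are invertible in $k$. The prime factors of $\lvert W\rvert$ form an initial segment of the primes, so Euler's function sends small integers to small integers.

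Let $K_1$ be the splitting field of a maximal torus of $G$. Its Galois group $\Gamma_1$ embeds in the automorphism group of the root system, so it has small order. This group has a fixed point in the building of the split group $G_{K_1}$ \cite{BT}. Hence it stabilizes a simplex. Let $x$ be the barycenter of an orbit of $\Gamma_1$ on the vertices of this simplex.

In an apartment containing the simplex, with a hyperspecial origin, the roots take values in $\frac1N\ZZ$ at $x$. Here $N$ is the product of $\lvert\Gamma_1\rvert$ and the coefficients of the highest root, so $N$ is small. Put $N'=N\lvert\Gamma_1\rvert$ and $K'=K_1(\mu_{N'},\pi^{1/N'})$, where $\pi$ is a uniformizer of $K$. Then $K'/K$ is Galois of small degree, and $N$ divides the ramification index of $K'/K_1$.

Thus $x$ is a hyperspecial point in the building of $G_{K'}$, fixed by $\Gal(K'/K)$. The group scheme attached to $x$ is a model.
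\end{proof}

Fix a model of $G$, with residual group $M$.

\begin{lemma}\label{le:hensel}
\begin{enumerate}
\item $X_\Theta(K)\neq\emptyset$ if and only if $\bar G$ has a $\Gamma$-stable parabolic $k'$-subgroup of type $\Theta$.
\item $G$ is anisotropic if and only if $M$ is anisotropic.
\item If $G$ is split, then $M$ is split. The converse holds if $G$ is of inner type.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\cX$ be the scheme of parabolic subgroups of $\cG$ of type $\Theta$. It is smooth and projective over $\cO'$, so $X_\Theta(K)=\cX(K')^\Gamma=\cX(\cO')^\Gamma$. Given a $\Gamma$-fixed point of $\cX$ modulo $(\pi')^j$, $j\geq 1$, its lifts modulo $(\pi')^{j+1}$ form an affine space over $k'$. Averaging over $\Gamma$ produces a fixed lift. Hence $\cX(\cO')^\Gamma\to\cX(k')^\Gamma$ is onto, and (i) follows.

A nontrivial $k$-cocharacter of $M$ defines a proper $\Gamma$-stable parabolic subgroup of $\bar G$. So $G$ is isotropic if $M$ is.

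Conversely, let $\bar P$ be a $\Gamma$-stable parabolic subgroup of type $\Theta$. Its Levi $k'$-subgroups are permuted simply transitively by the $k'$-points of its unipotent radical. This group of points has a $\Gamma$-stable filtration whose quotients are vector spaces, so some Levi subgroup is $\Gamma$-stable. The rational cocharacter space of its center has a basis indexed by $\Theta$, and $\Gamma$ permutes this basis by the $*$-action. The $\Gamma$-fixed cocharacters generate a split $k$-torus in $M$, whose dimension is the number of orbits of $\Gamma$ on $\Theta$. Therefore the $k$-rank of $M$ is at least the $K$-rank of $G$. This proves (ii) and the first part of (iii).

If $G$ is of inner type, the cyclic group $I$ acts by inner automorphisms, so $M$ has maximal rank in $\bar G$. If moreover $M$ is split, a generic cocharacter of a split maximal torus defines a $\Gamma$-stable Borel subgroup of $\bar G$. Then $G$ is quasi-split by (i), and hence it is split.
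\end{proof}

Let $L/K$ be a finite extension with ramification index $e$ and residue field $l$, so that $[L:K]=e\,[l:k]$. Extending scalars to a compositum $LK'$ we obtain a model of $G_L$. Denote its inertia group by $I_L$ and its residual group by $M^L$.

\begin{lemma}\label{le:base_change}
The group $I_L$ is a subgroup of $I$, and its index $d$ divides $e$. The action of $I$ induces an action of $\mu_d$ on $M^L$, defined over $l$, whose connected fixed subgroup is $M_l$.
\end{lemma}
\begin{proof}
Restriction embeds $\Gamma_L=\Gal(LK'/L)$ in $\Gamma$, and $I_L$ in $I$. The ramification index of $LK'/K$ is $e\lvert I_L\rvert$, and it is a multiple of $\lvert I\rvert$. Hence $d$ divides $e$.

Let $l'$ be the residue field of $LK'$. The group $I/I_L$ acts on $(\bar G_{l'}^{I_L})^\circ$, with connected fixed subgroup $(\bar G_{l'}^{I})^\circ$. The character $\chi^{\lvert I_L\rvert}$ identifies $I/I_L$ with $\mu_d(l')$. Both the action and this identification are $\Gamma_L$-equivariant, so they descend to $l$.
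\end{proof}

The next result is the heart of the proof.

\begin{proposition}\label{pr:residual}
Assume that $G$ is $\ell$-primary.
\begin{enumerate}
\item The residual group $M$ is $\ell$-primary.
\item If $G$ is anisotropic and $k$ has property \textup{(S)}, then $I$ acts on $\bar G$ through an $\ell$-group.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $q\neq\ell$ be a prime, and let $L$ be a splitting field of $G$ of degree prime to $q$. Then $[l:k]$ and $d$ are prime to $q$. The group $M^L$ is split by Lemma \ref{le:hensel}. By Lemma \ref{le:base_change} and Proposition \ref{pr:split}, $M$ splits over a $q$-special closure of $l$. Hence $q\nmid n(M)$, and (i) follows.

For (ii), write $I=I_\ell\times I'$, where $I_\ell$ is the Sylow $\ell$-subgroup. The group $\Gamma$ acts on the Dynkin diagram through an $\ell$-group, so $I'$ acts by inner automorphisms. As $\bar G$ is adjoint, we obtain a $\Gamma$-equivariant homomorphism $I'\to\bar G(k')$. Let $s$ be a generator of its image. Then $s\in\bar G^{I_\ell}$, because $I$ is abelian.

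The fixed subgroup of the cyclic group $I_\ell$ in the simply connected cover of $\bar G$ is connected \cite[Theorem 8.1]{Steinberg68}. Therefore the group of components of $\bar G^{I_\ell}$ embeds in $H^1(I_\ell,Z)$, where $Z$ is the center of this cover. In particular it is an $\ell$-group, so $s$ lies in $C=(\bar G^{I_\ell})^\circ$. The element $s$ is semisimple, and $M_{k'}$ is its connected centralizer in $C$. Hence $s$ is a central element of $M_{k'}$.

By means of $\chi$ we thus obtain a homomorphism from $\mu_{\lvert I'\rvert}$ to the center of $M$, defined over $k$. Now $M$ is anisotropic by Lemma \ref{le:hensel}, and it is $\ell$-primary by (i). By property (S) it stays anisotropic over an $\ell$-special closure of $k$. Lemma \ref{le:central} gives $s=1$.
\end{proof}

\begin{theorem}\label{th:transferS}
If $k$ has property \textup{(S)}, then so does $K$.
\end{theorem}
\begin{proof}
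The finite extensions of $K$ satisfy the same hypothesis. By Lemma \ref{le:S}, it is enough to consider an anisotropic $\ell$-primary group $G$ as above, and an extension $L/K$ of degree prime to $\ell$.

The index of $I_L$ in $I$ is prime to $\ell$. By Proposition \ref{pr:residual}(ii), the groups $I_L$ and $I$ induce the same automorphisms of $\bar G$. Hence $M^L=M_l$. This group is anisotropic, because $M$ is anisotropic and $\ell$-primary and $[l:k]$ is prime to $\ell$. By Lemma \ref{le:hensel}, $G_L$ is anisotropic.
\end{proof}

\bigskip


\section{Complete fields. Types $E_7$ and $E_8$}\label{se:E7}

We keep the notation of the previous section. The groups considered now need not be primary, so we must look at their residual groups more closely.

\begin{lemma}\label{le:divides}
If $G$ is of inner type, then $n(G)$ divides $n(M)$.
\end{lemma}
\begin{proof}
Let $l/k$ be a finite extension that splits $M$. Lifting minimal polynomials one at a time, we find an extension $L/K$ of the same degree with residue field $l$. Then $e=1$, so $M^L=M_l$. By Lemma \ref{le:hensel}(iii), $G_L$ is split.
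\end{proof}

Suppose that $G$ is of type $E_7$ with split Tits algebra. This means that the $56$-dimensional module $V$ for its simply connected cover is defined over $K$.

Let $\Lambda\subset V\otimes_KK'$ be a lattice stable under the simply connected cover of $\cG$. Since $V$ is minuscule, $\bar V=\Lambda/\pi'\Lambda$ is irreducible. So the stable lattices are the lattices $(\pi')^j\Lambda$, and the finite group $\Gamma$ must preserve each of them.

Let $\bar V_i$ be the subspace of $\bar V$ on which $I$ acts by $\chi^i$. It is $\Gamma$-stable, because $\chi$ is equivariant. The group $I$ acts trivially on $\bar V_i\otimes\bigl(\pi'\cO'/(\pi')^2\cO'\bigr)^{\otimes(-i)}$. Therefore \emph{each $\bar V_i$ descends to a module over $k$} for the preimage of $M$ in the simply connected cover. In any type, the same argument applies to the eigenspaces of $I$ on the Lie algebra of $\bar G$.

\begin{lemma}\label{le:node}
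Let $G$ be anisotropic, either of type $E_8$ or of type $E_7$ with split Tits algebra. Then $M$ is semisimple of inner type. Its Dynkin diagram is obtained by deleting one node from the affine diagram of $G$, and $I$ acts on $\bar G$ through a cyclic group whose order is the label of this node.
\end{lemma}
\begin{proof}
A maximal $k$-torus $T$ of $M$ is maximal in $\bar G$. Let $Q\subseteq P$ be the root and weight lattices of $\bar G$ relative to $T$. The absolute Galois group of $k$ permutes the roots of $\bar G$, and hence it acts on these lattices through $W$.

The action of $I$ on the root spaces gives a Galois invariant homomorphism $Q\to\ZZ/m\ZZ\subset\RR/\ZZ$. Extend it to a homomorphism $\delta\colon P\to\RR/\ZZ$. We claim that $\delta$ is Galois invariant too. For $E_8$ we have $P=Q$. For $E_7$, assign to each weight of $\bar V$ the index $i$ of the subspace $\bar V_i$ in which it occurs. This function is Galois invariant, and it differs from $\delta$ by a constant. The weights of $\bar V$ generate $P$, so the claim follows.

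The stabilizer in $W$ of $\delta\in\Hom(P,\RR/\ZZ)$ is generated by the reflections in the roots on which $\delta$ vanishes, because stabilizers in the affine Weyl group are generated by reflections. These roots are the roots of $M$. Hence the Galois group acts through the Weyl group of $M$. So $M$ is of inner type and its central torus is split.

Since $M$ is anisotropic, it is semisimple. Therefore $\delta$ is conjugate to a vertex of the fundamental alcove, and the remaining assertions follow.
\end{proof}

\begin{theorem}\label{th:transferE}
If $k$ has properties \textup{(S)} and \textup{(E)}, then so does $K$.
\end{theorem}
\begin{proof}
The field $K$ has property (S) by Theorem \ref{th:transferS}. As before, it is enough to consider groups over $K$ itself. By Corollary \ref{co:isotropic}, we must rule out an anisotropic group $G$ of type $E_7$ with $\ind X_{\{7\}}=1$.

The variety $X_{\{7\}}$ embeds in the Severi--Brauer variety of the Tits algebra of $G$, so this algebra is split. Lemma \ref{le:node} applies, and leaves the following possibilities.
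\begin{itemize}
\item The label is $1$. Then $I$ acts trivially and $M$ is of type $E_7$. Let $Y$ be the flag variety of $M$ of type $\{7\}$. By Lemma \ref{le:hensel}(i), $X_{\{7\}}(L)\neq\emptyset$ implies $Y(l)\neq\emptyset$. Thus $\ind Y=1$, and $M$ is isotropic by property (E).

\item The label is $2$ or $4$. Then $M$ is of inner type $A_1\times D_6$, $A_7$ or $A_1\times A_3\times A_3$, so it is $2$-primary. By Lemma \ref{le:divides}, $G$ is $2$-primary. Hence $G$ is isotropic by property (S).

\item The label is $3$. Then $M$ is of inner type $A_2\times A_5$, and the second factor is attached to a central simple algebra $D$ of degree $6$. The module $\bar V$ is the sum of three irreducible modules, of dimensions $18$, $18$ and $20$. The last one is the third exterior power of the natural module for the factor $A_5$. It is defined over $k$, so its Tits algebra, which is Brauer equivalent to $D^{\otimes 3}$, is split \cite{Tits71}. Hence the Schur index of $D$ divides $3$, and $M$ is isotropic.
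\end{itemize}
Each case contradicts the fact that both $G$ and $M$ are anisotropic.
\end{proof}

\bigskip


\section{Laurent series fields and function fields}\label{se:fields}

Call a field a \emph{Springer field} if it has properties (S) and (E). Any algebraic extension of a Springer field is a Springer field. Indeed, a group, together with finitely many closed points and splitting fields, is defined over a finite subextension.

We will use the following known results.
\begin{itemize}
\item[(a)] Every reductive group is quasi-split over a finite field (Lang), and over a function field in one variable over an algebraically closed field of characteristic $0$ \cite{Steinberg65}.

\item[(b)] An anisotropic absolutely simple group over a nonarchimedean local field is of inner type $A$ \cite{BT}. Over a global function field it is of type $A$ \cite{Harder75}.

\item[(c)] A flag variety over a global field has a rational point if it has a point over every completion. (See \cite[Satz 4.3.3]{Harder68}, and \cite{NT} for positive characteristic.)

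\item[(d)] Let $F$ be the function field of a smooth projective geometrically integral curve over a complete discretely valued field. Let $G$ be a semisimple $F$-group such that the residue characteristic does not divide the order of the automorphism group of its root system. Then a flag variety of $G$ has an $F$-point if it has a point over the completion $F_v$ for every discrete valuation $v$ of $F$ \cite{GP}.
\end{itemize}
For an irreducible root system, the orders of the automorphism group and of the Weyl group have the same prime factors. Hence (d) applies to absolutely simple groups under our standing assumption.

\begin{remark}\label{re:valuations}
In the situation of (d), let $K$ be the complete field, with valuation ring $\cO$, uniformizer $\pi$ and residue field $\kappa$. Any discrete valuation $v$ of $F$ vanishes on $1+\pi\cO$, because this group is divisible by some prime. So $v$ is nonnegative on $\pi\cO$. Applying this to $\pi a^j$, for all $j$, shows that $v(a)\geq 0$ for any $a\in\cO$. Therefore the residue field of $v$ is a finite extension of $K$, an algebraic extension of $\kappa$, or a function field in one variable over $\kappa$.
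\end{remark}

\begin{theorem}\label{th:fields}
The fields in \textup{(A)} and \textup{(B)} are Springer fields.
\end{theorem}
\begin{proof}
The fields in (a) and the algebraically closed fields are trivially Springer fields. Over a real closed field, any variety of index one has a rational point.

Over a nonarchimedean local field, (b) reduces Lemma \ref{le:S}(ii) to a familiar fact: a division algebra of $\ell$-power degree remains a division algebra over extensions of degree prime to $\ell$. Property (E) follows from (b) and Corollary \ref{co:isotropic}.

Being $\ell$-primary and having index one are preserved by completion. So global fields are Springer fields by (c). Now Theorem \ref{th:transferE} gives the result for the fields in (A).

The class (B) is closed under finite extensions. We use induction on $n$. If $n=0$ and $k$ is algebraically closed, the result follows from (a). In the other cases, $F$ is as in (d), with $K$ a finite extension of $k((t_1))\cdots((t_n))$. By Remark \ref{re:valuations}, the residue field of a discrete valuation $v$ of $F$ is one of the following:
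\begin{itemize}
\item an algebraic extension of a field in (A) or of a finite field;
\item a global function field, if $n=0$;
\item a field in (B) with $n-1$ in place of $n$, if $n\geq 1$.
\end{itemize}
All these are Springer fields. Hence so is every $F_v$, by Theorem \ref{th:transferE}. Properties (S) and (E) can be checked on absolutely simple groups (Lemma \ref{le:S}), so (d) shows that $F$ is a Springer field.
\end{proof}

Together with Lemma \ref{le:S} and Proposition \ref{pr:types}, this proves Theorem \ref{th:primary} and Theorem \ref{th:main}(i).

\begin{corollary}\label{co:questions}
Let $F$ be a field in \textup{(A)} or \textup{(B)}, with the restriction on $p$ stated in the Introduction.
\begin{enumerate}
\item Let $D$ be a division algebra of $2$-power degree with an involution, of either kind, whose fixed field in the center is $F$. Then an anisotropic hermitian or skew-hermitian form over $D$ remains anisotropic over every odd degree extension of $F$.
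\item A torsor under the split group of type $E_8$ over $F$ is trivial if it has a zero-cycle of degree one.
\end{enumerate}
\end{corollary}
\begin{proof}
The connected isometry group of the form in (i) is split by an extension of $2$-power degree. It is anisotropic exactly when the form is, so Theorem \ref{th:primary} applies.

In (ii), the twisted group has splitting index $1$. By Theorem \ref{th:primary} it has a Borel subgroup, so it is split. The split group of type $E_8$ is its own automorphism group, and hence the torsor is trivial.
\end{proof}

\bigskip


\section{Order $6$ automorphism. The exceptions}\label{se:six}

It remains to show that the three varieties of type $E_8$ must indeed be excluded. In the construction, $k$ is any field of characteristic $0$.

The node with label $6$ in the affine diagram of type $E_8$ defines an embedding $\theta$ of $\mu_6$ in the split group. Its centralizer is
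\[
H=\bigl(\SL_2\times\SL_3\times\SL_6\bigr)/\bigl\{(\lambda,\mu,\nu)\in\mu_2\times\mu_3\times\mu_6:\lambda\mu\nu=1\bigr\}.
\]
(See \cite[\S 4]{DE} for this description.) The homomorphism $(a,b)\mapsto\bigl(a,b,a\otimes(b^{t})^{-1}\bigr)$ from $\SL_2\times\SL_3$ to $H$ is trivial on the center. Hence it induces a homomorphism
\[
\PGL_2\times\PGL_3\longrightarrow H.
\]

Let $D_2$ and $D_3$ be central division algebras over $k$ of degrees $2$ and $3$. Twisting by the corresponding cocycle, we obtain a $k$-group $G_0$ of type $E_8$ with an embedding $\theta\colon\mu_6\to G_0$. The centralizer $M$ of $\theta$ is isogenous to
\[
\SL_1(D_2)\times\SL_1(D_3)\times\SL_1(D_2\otimes D_3^{\mathrm{op}}),
\]
so it is anisotropic. Let $G$ be the group over $k(t)$ obtained by twisting $G_0$, through $\theta$, by the $\mu_6$-torsor of sixth roots of $t$. It contains $M_{k(t)}$.

\begin{proposition}\label{pr:example}
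Over each of the fields $k(t)$ and $k((t))$, the group $G$ is anisotropic and its varieties $X_{\{7\}}$, $X_{\{8\}}$ and $X_{\{7,8\}}$ have closed points of degrees $2$ and $3$.
\end{proposition}
\begin{proof}
Let $k'/k$ be a finite Galois extension that contains the sixth roots of $1$ and splits $G_0$. The constant group scheme $G_0\times_kk'[[t^{1/6}]]$ is a model of $G_{k((t))}$, with residual group $M$. By Lemma \ref{le:hensel}, $G$ is anisotropic over $k((t))$, and hence over $k(t)$.

Let $k_2$ and $k_3$ be maximal subfields of $D_2$ and $D_3$. The group $M$ has rank $2$ over $k_2$, has rank $4$ over $k_3$, and is split over $k_2\otimes_k k_3$. By \cite{Tits66}, the set of distinguished nodes of a group of type $E_8$ of relative rank at least $2$ is one of
\[
\{7,8\},\qquad\{1,8\},\qquad\{1,6,7,8\},\qquad\{1,\ldots,8\}.
\]
So the nodes $7$ and $8$ are distinguished over $k_3(t)$.

Over $k_2(t)$ we must exclude the set $\{1,8\}$. In that case the anisotropic kernel is the spin group of an anisotropic quadratic form of dimension $12$. But $G_{k_2(t)}$ is split by a cubic extension, and this contradicts Springer's theorem.

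Thus the three varieties have points over $k_2(t)$ and over $k_3(t)$, and they have none over $k((t))$.
\end{proof}

The fields $\CC((t_1))((t_2))$ and $\QQ_p$ have central division algebras of degrees $2$ and $3$. This completes the proof of Theorem \ref{th:main}.

\smallskip

Over the function field of a $p$-adic curve, every exception is caused by this automorphism.

\begin{theorem}\label{th:six}
Let $F$ be the function field of a curve over a $p$-adic field, with $p>7$. Let $G$ be a group of type $E_8$ over $F$, and assume that $\Theta\neq\emptyset$ and $\ind X_\Theta=1$. Then $X_\Theta(F)=\emptyset$ if and only if, for some discrete valuation $v$ of $F$, the group $G_{F_v}$ has a model whose residual group is anisotropic of type $A_1\times A_2\times A_5$. In this case the inertia group acts through an automorphism of order $6$.
\end{theorem}
\begin{proof}
If such a valuation exists, then $G$ is anisotropic by Lemma \ref{le:hensel}. The assertion on the inertia group follows from Lemma \ref{le:node}.

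Conversely, let $X_\Theta(F)=\emptyset$. By (d), there is a discrete valuation $v$ with $X_\Theta(F_v)=\emptyset$. The field $F_v$ is a Springer field, so $G_{F_v}$ is anisotropic by Corollary \ref{co:isotropic}. Let $M$ be the residual group of a model of $G_{F_v}$. It is anisotropic and it is described by Lemma \ref{le:node}.

By Remark \ref{re:valuations}, (a) and (b), all the simple factors of $M$ are of type $A$. Hence $M$ is of inner type
\[
A_8,\qquad A_1\times A_7,\qquad A_4\times A_4\qquad\text{or}\qquad A_1\times A_2\times A_5.
\]
In the first three cases $M$ is $\ell$-primary, with $\ell=3$, $2$ and $5$ respectively. Then $G_{F_v}$ is $\ell$-primary by Lemma \ref{le:divides}, and property (S) gives a point of $X_\Theta$ over $F_v$. Only the last case remains.
\end{proof}


\end{document}
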